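\documentclass[12pt, reqno]{amsart}
\usepackage{colonequals,amsmath,amsfonts,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sgn}{\mathrm{sign}}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp Cubic Inequalities and Grothendieck's Constants of Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $L_\infty\to L_1$ norm of $P_1-\beta P_3$ on the sphere $S^{d-1}$, $3\le d\le 8$, for every $\beta\geq0$ at which hemispheres are stable. This proves a conjecture of Bene and V\'ertesi in these dimensions, and it gives new lower bounds for five Grothendieck constants of finite order, including $K_G(4)>3/2$ and $K_G(6)>\pi/2$. In all dimensions we prove the conjecture on a dimension-free neighborhood of the hemispheres. The proofs do not use a computer.
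\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's real constant of order $d$, denoted $K_G(d)$, is the smallest $K$ such that every real matrix $(a_{ij})$ satisfies
\begin{equation}\label{groeq}
\max_{x_i,y_j\in S^{d-1}}\sum_{i,j}a_{ij}\langle x_i,y_j\rangle
\leq K\cdot\max_{\epsilon_i,\delta_j\in\{-1,1\}}\sum_{i,j}a_{ij}\epsilon_i\delta_j .
\end{equation}
These constants increase to Grothendieck's constant $K_G$ \cite{groth53}. The only nontrivial value that is known is $K_G(2)=\sqrt2$ \cite{krivine79}. The constants of small order matter in quantum information. They govern how much noise Bell nonlocality can tolerate in small systems \cite{acin06}, and strict inequalities between them yield tests of Hilbert space dimension \cite{brunner08}.

\subsection{Upper Bounds}
Krivine \cite{krivine79} bounded every $K_G(d)$ from above, as in Table \ref{tab1}. His bound on $K_G$ itself is not sharp \cite{braverman13}, and it is now known that $K_G\le 1.7799$ \cite{hjm26}; see also \cite{peng26}. For $d=3$, a large computation gives $K_G(3)\leq1.4546$ \cite{designolle23}.

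\subsection{Lower Bounds}
Davie \cite{davie84} and Reeds \cite{reeds91} proved $K_G\geq1.6769\ldots$ by finding the $\infty\to1$ norm of $P_1-\lambda I$, where $P_k$ is the projection onto level $k$. Heilman \cite{heilman26} and Jones and Malavolta \cite{jones26} improved this bound by subtracting a very small multiple of $P_3$. The question of computing the norm of the resulting operators more accurately is raised in \cite{heilman26}. Since then, $K_G\geq 6\pi/11$ was shown in \cite{saha26}, and $K_G\geq1.773$ was shown in \cite{hjm26} with large computer certificates.

For small $d$, one can restrict the Davie--Reeds operator to $S^{d-1}$, or transfer a bound on $K_G$ at the price of a factor of about $1+1/d$. One can also search for explicit matrices and evaluate the right side of \eqref{groeq} by branch and bound \cite{designolle26,marton26}. The bounds certified this way in \cite{designolle26} are roughly $1.4367$, $1.486$ and $1.493$ for $d=3,4,5$.

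\subsection{Brief Review of the Cubic Operator}
Let $\sigma$ be the uniform probability measure on $S^{d-1}$, $d\geq3$, and let $P_k$ project $L_2(\sigma)$ onto the spherical harmonics of degree $k$. Define
$$R_\beta\colonequals P_1-\beta P_3,\qquad
\|R_\beta\|_{\infty\to1}\colonequals\sup_{f,g\colon S^{d-1}\to[-1,1]}\langle f,R_\beta g\rangle .$$
Then
\begin{equation}\label{klb}
K_G(d)\geq 1/\|R_\beta\|_{\infty\to1}.
\end{equation}
Indeed, cut the sphere into small cells $E_i$, and let $a_{ij}\colonequals\langle 1_{E_i},R_\beta1_{E_j}\rangle$. The maximum on the right of \eqref{groeq} is at most $\|R_\beta\|_{\infty\to1}$. If we take $x_i=y_i\in E_i$, the sum on the left tends to $1$ as the cells shrink, since $R_\beta$ has a continuous kernel and fixes linear functions.

A \emph{hemisphere} is a function $H(x)=\sgn\langle x,e\rangle$ with $e\in S^{d-1}$. Set
$$W\colonequals\|P_1H\|_2^2=\frac{d\,\Gamma(d/2)^2}{\pi\,\Gamma((d+1)/2)^2},\qquad
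\beta_*\colonequals\frac{2(d+1)(d+3)}{(d+4)(3d+7)}.$$
Bene and V\'ertesi \cite{bene26} showed that the pair $f=g=H$ is not a local maximizer when $\beta>\beta_*$. From numerical experiments they conjectured that it is a global maximizer for $0\le\beta\le\beta_*$ \cite[Conjecture 1]{bene26}. They work with the kernel $t-ct^3$, $t=\langle x,y\rangle$, which is a positive multiple of the kernel of $R_\beta$ for $\beta=6c/((d+4)(d+2-3c))$.

\subsection{Our Contribution}

\begin{theorem}[\textbf{Main}]\label{mainthm}
Let $3\le d\le 8$ and $0\le\beta\le\beta_*$. Then
$$\|R_\beta\|_{\infty\to1}=W\Big(1-\frac{(d-1)(d+4)}{6(d+1)^2}\,\beta\Big),$$
and the only maximizers are the pairs $f=g=H$ with $H$ a hemisphere. Consequently,
\begin{equation}\label{kcub}
K_G(d)\geq\frac{3(d+1)(3d+7)}{4(d+2)(2d+3)}\cdot\frac{\pi\,\Gamma((d+1)/2)^2}{d\,\Gamma(d/2)^2},\qquad 3\le d\le 8.
\end{equation}
\end{theorem}

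By \cite{bene26}, the range of $\beta$ cannot be enlarged. Still, our estimates continue to bound the norm beyond $\beta_*$, and for $d=4$ we use them to pass the conjectured bound $1.4983\ldots$ in \eqref{kcub}.

\begin{theorem}\label{fourthm}
$K_G(4)\geq 621\pi^2/4084>1.5007$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|ccccc}
$d$&4&5&6&7&8\\ \hline
Davie--Reeds lower bound&1.4524&1.4941&1.5227&1.5437&1.5596\\
\textbf{New lower bound}&\textbf{1.5007}&\textbf{1.5472}&\textbf{1.5812}&\textbf{1.60627}&\textbf{1.6253}\\
Krivine's upper bound&1.5708&1.60611&1.6311&1.6497&1.6642
\end{tabular}
\medskip
\caption{Bounds on $K_G(d)$. The first and last rows are as tabulated in \cite{bene26}.}\label{tab1}
\end{table}

In particular, $K_G(6)>K_G(4)$ and $K_G(7)>K_G(5)$.

At $\beta=\beta_*$ the second variation at $H$ is degenerate, and local optimality there was left open in \cite{bene26}. We prove it in all dimensions.

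\begin{theorem}\label{localthm}
Let $d\geq3$, and let $f,g\colon S^{d-1}\to[-1,1]$ satisfy $\|P_1(f+g)/2\|_2\geq.998\sqrt W$. Then $\langle f,R_{\beta_*}g\rangle\le\langle H,R_{\beta_*}H\rangle$, with equality only if $f=g$ is a hemisphere.
\end{theorem}

Following Davie and Reeds, we write $f=m+s$ and $g=m-s$, and we use the direction of $P_1m$ as an axis. We measure the distance from $m$ to the hemisphere with this axis by two moments $X,Y\geq0$. Let $\Delta$ be the amount by which $\langle f,R_{\beta_*}g\rangle$ falls below $\langle H,R_{\beta_*}H\rangle$, suitably normalized. We prove two lower bounds on $\Delta$, each a quadratic polynomial in $X$ and $Y$.
\begin{itemize}
\item[(a)] The first bound is positive on a triangle with a vertex at the origin, except at that vertex.
\item[(b)] The second bound, which has a free parameter, is positive off this triangle when $d\le8$.
\end{itemize}
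The division into a near case and a far case is as in \cite{heilman26}. Here the two cases must meet with no loss at all.

\subsection{Technical Challenges}
The difficult term is $\|P_3s\|_2^2$. The obvious bound by $\|s\|_2^2$ has the wrong order near $H$, so in (a) we first integrate $s$ along meridians. The part of $P_3s$ that is cubic in the equatorial variable is then controlled by a one-dimensional inequality, Lemma \ref{merlem}, which is sharp to first order.

The part of $P_3s$ that is linear in the equatorial variable is the main obstacle. Estimating it one meridian at a time uses up too much of the available margin. We instead pay for it with the quadratic equatorial part of $P_3m$, which enters with a favorable sign. This trade turns the linear part into an error of second order in $(X,Y)$, uniformly in $d$.

For (b) we use a weighted Bessel inequality. It rests on the fact that no cubic harmonic is more concentrated near the equator than those that depend only on the equatorial coordinates.

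\subsection{Organization}
Section \ref{secred} rewrites the problem in terms of meridians, and Section \ref{secmer} proves the one-dimensional inequality. Section \ref{secnear} proves (a) and Theorem \ref{localthm}, and Section \ref{secfar} proves (b). Theorems \ref{mainthm} and \ref{fourthm} are proven in Sections \ref{secmain} and \ref{secfour}.

\subsection{Conclusions and Future Directions}
This paper does not improve the known bounds on $K_G$ or on $K_G(3)$. The conjecture of \cite{bene26} also remains open for $d\geq9$, where (a) and (b) no longer cover all values of $(X,Y)$. For large $d$ one has $\beta_*>\langle H,R_{\beta_*}H\rangle$. A proof in that range must therefore also show that a function bounded by $1$ cannot have nearly all of its weight on level three, a fact we never use.

\subsection{Summary of Notation}
\begin{itemize}
\item $n\colonequals d-1$, \ $h\colonequals1/n\le 1/2$, \ $\mu\colonequals1+4h$.
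\item $\alpha\colonequals\frac{3+10h}{2(1+3h)}$, so that $\alpha\beta_*=\frac{(n+2)(n+4)}{(n+3)(n+5)}$.
\item $c_0\colonequals\frac{(1+2h)(1+4h)}{6(1+3h)}$, \ $c\colonequals\frac{(1+5h)(1-2h)}{6}\geq0$, \ $\kappa\colonequals\frac{(1+2h)(5+22h)}{8}$.
\item $T\colonequals\alpha-\frac{c_0}{(1+2h)^2}=\frac{2(2+5h)}{3(1+2h)}$.
\item $r=r(\xi)\colonequals(1+h\xi^2)^{-1/2}$ and $\omega\colonequals r^{n+4}$, for $\xi\in\R$.
\item $\E$, $\|\cdot\|$ and $\Pi_k$ denote the mean, the $L_2$ norm and the projection onto degree $k$ harmonics on the equator $S^{n-1}$, with its uniform probability measure.
\end{itemize}

\section{Reduction to Meridians}\label{secred}

Fix $e\in S^{d-1}$. Every $x\neq\pm e$ in $S^{d-1}$ can be written as
$$x=r(\xi)\,(\sqrt h\,\xi e+w),\qquad \xi\in\R,\quad w\in S^{n-1}\subset e^\perp .$$
In these coordinates $d\sigma=\frac\gamma2 r^{n+1}d\xi\,dw$ for a constant $\gamma>0$, and $H=\sgn(\xi)$. For a bounded function $u$ on $S^{d-1}$, define functions on the equator by
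$$u_k(w)\colonequals\frac12\int_\R u(\xi,w)\,\xi^k\,\omega\,d\xi,\qquad k=0,1,2,3.$$
Then $H_0=H_2=0$, $H_1=1/(1+2h)$ and $H_3=2/(1+2h)$. Define also
$$\pi_3\colonequals1,\quad \pi_2\colonequals\sqrt\mu\,\xi,\quad
\pi_1\colonequals\sqrt{\tfrac{\mu}{2(1+3h)}}\,\big((1+2h)\xi^2-1\big),\quad
\pi_0\colonequals\sqrt{c_0}\,(\xi^3-3\xi).$$

\begin{lemma}\label{declem}
We have $\|P_1u\|_2^2=W\cL(u)$ and $\|P_3u\|_2^2=W\cC(u)/(\alpha\beta_*)$, where
\begin{align*}
\cL(u)&\colonequals\big(\E(u_1+hu_3)\big)^2+\|\Pi_1(u_0+hu_2)\|^2,\\
\cC(u)&\colonequals\sum_{k=0}^3\Big\|\Pi_k\Big(\frac12\int_\R u\,\pi_k\,\omega\,d\xi\Big)\Big\|^2 .
\end{align*}
\end{lemma}

\begin{proof}
For two points $x,x'$, put $t=\langle x,x'\rangle$ and $\tau=\langle w,w'\rangle$, so that $t=rr'(\tau+h\xi\xi')$. The kernels of $P_1$ and $P_3$ are $d\cdot t$ and $\frac{d(d+2)(d+4)}6\big(t^3-\frac{3t}{d+2}\big)$. On $S^{n-1}$, the kernels $\tau,\tau^2,\tau^3$ act respectively as
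$$\tfrac1n\Pi_1,\qquad \tfrac1n\Pi_0+\tfrac2{n(n+2)}\Pi_2,\qquad \tfrac3{n(n+2)}\Pi_1+\tfrac6{n(n+2)(n+4)}\Pi_3 .$$
Fix $\xi,\xi'$ and expand in powers of $\tau$, using $r^{-2}=1+h\xi^2$. As operators on the equator,
\begin{align*}
(rr')^{-3}\,t&=h(1+h\xi^2)(1+h\xi'^2)\,(\xi\xi'\,\Pi_0+\Pi_1),\\
(rr')^{-3}\Big(t^3-\frac{3t}{d+2}\Big)&=\frac{6}{n(n+2)(n+4)}\sum_{k=0}^3\pi_k(\xi)\pi_k(\xi')\,\Pi_k .
\end{align*}
Since $r^3\cdot r^{n+1}=\omega$, integrating gives $\|P_1u\|_2^2=(1+h)\gamma^2\cL(u)$ and $\|P_3u\|_2^2=(1+h)\gamma^2\cC(u)/(\alpha\beta_*)$. Finally $\cL(H)=1$, so $(1+h)\gamma^2=W$.
\end{proof}

Set $\cQ\colonequals\alpha\cL-\cC$, so that $\langle u,R_{\beta_*}u\rangle=\frac W\alpha\cQ(u)$. Collecting terms by equatorial degree,
\begin{equation}\label{qdef}
\cQ(u)=-\|\Pi_3u_0\|^2-\mu\|\Pi_2u_1\|^2+\cQ_1(\Pi_1u_0,\Pi_1u_2)+\cQ_0(\E u_1,\E u_3),
\end{equation}
where
\begin{align*}
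\cQ_1(a,b)&=\|a\|^2+(1+6h)\E[ab]-\tfrac12(1+5h+2h^2)\|b\|^2,\\
\cQ_0(a,b)&=\alpha(a+hb)^2-c_0(b-3a)^2=-4ha^2+(1+6h)ab-cb^2 .
\end{align*}
In particular $\cC(H)=c_0/(1+2h)^2$ and $\cQ(H)=T$, and Lemma \ref{declem} gives
\begin{equation}\label{hemi}
\langle H,R_\beta H\rangle=W\Big(1-\frac{(d-1)(d+4)}{6(d+1)^2}\beta\Big),\qquad
\frac{\langle H,R_{\beta_*}H\rangle}{W}=\frac T\alpha=\frac{4(d+2)(2d+3)}{3(d+1)(3d+7)}.
\end{equation}

For the rest of the paper, fix measurable $f,g\colon S^{d-1}\to[-1,1]$. Let $m\colonequals(f+g)/2$ and $s\colonequals(f-g)/2$, and choose $e$ so that $P_1m$ is a nonnegative multiple of $\langle x,e\rangle$. Define
$$\Delta\colonequals T-\frac\alpha W\langle f,R_{\beta_*}g\rangle=T-\cQ(m)+\cQ(s).$$
Let $\delta\colonequals1-mH\in[0,2]$. Since $|m|+|s|\le1$,
\begin{equation}\label{sdel}
s^2\le|s|\le\min(\delta,1).
\end{equation}
Define
$$X_w\colonequals\frac12\int_\R\delta\,|\xi|\,\omega\,d\xi=H_1-m_1(w),\qquad
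Y_w\colonequals\frac12\int_\R\delta\,|\xi|^3\omega\,d\xi=H_3-m_3(w),$$
$$X\colonequals\E X_w,\qquad Y\colonequals\E Y_w,\qquad U\colonequals X+hY,\qquad p\colonequals\|\Pi_2X_w\|.$$
Our choice of $e$ says that $\Pi_1(m_0+hm_2)=0$ and that
$$1-U=\E(m_1+hm_3)=\|P_1m\|_2/\sqrt W\geq0.$$
If $X=0$, then $\delta=0$ almost everywhere, so $f=g=H$.

Let $D\colonequals T-\cQ_0(H_1-X,H_3-Y)$. We need three expressions for it:
\begin{align}
D&=2X+\tfrac{1+10h}3Y+4hX^2-(1+6h)XY+cY^2\label{d1}\\
&=2U+4hU^2+\mu\Big[\tfrac13Y-(1+2h)UY+\tfrac{(1+2h)(1+3h)}6Y^2\Big]\label{d2}\\
&=T-\alpha(1-U)^2+c_0\Big((1+3h)Y+\tfrac1{1+2h}-3U\Big)^2.\label{d3}
\end{align}

\begin{lemma}\label{redlem}
$\Delta\geq D+\mu p^2+\cQ(s)$.
\end{lemma}

\begin{proof}
Apply \eqref{qdef} to $m$. The first term is nonpositive, and the second equals $-\mu p^2$. The third is nonpositive, since $\cL$ contributes nothing to it when $\Pi_1(m_0+hm_2)=0$. The last equals $T-D$.
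\end{proof}

\section{An Inequality on One Meridian}\label{secmer}

In this section $w$ is fixed. Let $\Phi(a)\colonequals2a-\frac\mu3a^2$. Since $\mu H_1\le3/2$, the function $\Phi$ increases on $[0,H_1]$. For $0\le a\le2H_1$, let $\Psi(a)\colonequals\Phi(\min(a,2H_1-a))^{1/2}$.

\begin{lemma}\label{onelem}
We have $0\le H_1-f_1\le 2H_1$ and $|f_0|\le\Psi(H_1-f_1)$.
\end{lemma}

\begin{proof}
The first assertion holds since $|f_1|\le H_1$. Put $a=H_1-f_1$. Changing $f$ to $-f$ changes $a$ to $2H_1-a$, so we may assume $a\le H_1$. For $\xi>0$ let $\phi_\pm(\xi)\colonequals(1\mp f(\pm\xi))/2\in[0,1]$. Then
$$f_0=\int_0^\infty(\phi_--\phi_+)\,\omega\,d\xi,\qquad a=\int_0^\infty(\phi_-+\phi_+)\,\xi\,\omega\,d\xi .$$
Let $\Omega_k(t)\colonequals\int_0^t\xi^k\omega\,d\xi$, and choose $t\in[0,\infty]$ with $\Omega_1(t)=a$. Among $\phi\colon[0,\infty)\to[0,1]$ with $\int\phi\,\xi\omega\le a$, the integral $\int\phi\,\omega$ is largest for $\phi=1_{[0,t]}$. So $|f_0|\le\Omega_0(t)$.

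It remains to show that $E_1\colonequals\Phi(\Omega_1)-\Omega_0^2$ is nonnegative. We have $E_1'=2\omega E_2$ and $E_2'=E_3$, where
$$E_2=\xi\big(1-\tfrac\mu3\Omega_1\big)-\Omega_0,\qquad E_3=1-\tfrac\mu3\Omega_1-\big(1+\tfrac\mu3\xi^2\big)\omega .$$
Using $\omega'=-\mu\xi r^2\omega$ and $\mu/3\geq h$, we get $E_3'=\mu\xi\omega\,[r^2(1+\frac\mu3\xi^2)-1]\geq0$. All three functions vanish at $0$, so all three are nonnegative.
\end{proof}

\begin{lemma}\label{merlem}
$s_0^2+\mu s_1^2\le2X_w-\frac\mu5X_w^2$.
\end{lemma}

\begin{proof}
Let $a=H_1-f_1$ and $b=H_1-g_1$. Then $2X_w=a+b$ and $2s_1=b-a$, and $2|s_0|\le\Psi(a)+\Psi(b)$ by Lemma \ref{onelem}. So it suffices to show that
$$J(a,b)\colonequals(\Psi(a)+\Psi(b))^2+\mu(a-b)^2+\tfrac\mu5(a+b)^2-4(a+b)\le0\quad\text{on }[0,2H_1]^2.$$

\textbf{Step 1: Reduction to $[0,H_1]^2$.} Move $a$ from $H_1$ to $H_1+v$, where $0\le v\le H_1$. The first term of $J$ decreases by at least
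$$\Phi(H_1)-\Phi(H_1-v)=v\big(2-\tfrac23\mu H_1+\tfrac13\mu v\big).$$
The sum of the other terms increases by at most $v\big(\frac65\mu(2H_1+v)-4\big)$. The total change is therefore at most $v(\frac{59}{15}\mu H_1-6)\le0$. By symmetry, we may now assume $0\le b\le a\le H_1$ and $a>0$.

\textbf{Step 2: A quartic.} Write $b=t^2a$ with $0\le t\le1$. By the Cauchy--Schwarz inequality,
$$(\Psi(a)+\Psi(b))^2\le2a(1+t)^2-\tfrac\mu3a^2(1+t)(1+t^3).$$
Since $\mu a\le3/2$, we have $2a(1-t)^2\geq\frac43\mu a^2(1-t)^2$. Therefore
\begin{align*}
-\frac{15J(a,b)}{\mu a^2}&\geq20(1-t)^2+5(1+t)(1+t^3)-15(1-t^2)^2-3(1+t^2)^2\\
&=7-35t+44t^2+5t^3-13t^4 .
\end{align*}
With $t=.4+v$, this quartic equals $.0272-.728v+v^2(37.52-15.8v-13v^2)$. For $-.4\le v\le.6$ it is at least $.0272-.728v+23v^2$, which is positive.
\end{proof}

\section{Norm Bound Near the Hemispheres}\label{secnear}

\begin{lemma}[The equatorially linear part]\label{linlem}
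Let $\vartheta^2\colonequals2(1-h)/(1+2h)$, $\vartheta>0$. Then
$$\|\Pi_1s_2\|^2\le Y(X+\vartheta p).$$
\end{lemma}

\begin{proof}
Choose a linear function $\ell$ on $S^{n-1}$ with $\|\ell\|=1$ and $\|\Pi_1s_2\|=\E[s_2\ell]$. By \eqref{sdel} and the Cauchy--Schwarz inequality on each meridian, $|s_2(w)|\le\sqrt{X_wY_w}$. By the Cauchy--Schwarz inequality on the equator,
$$\|\Pi_1s_2\|^2\le Y\,\E[X_w\ell^2]=Y\big(X+\E[X_w(\ell^2-1)]\big).$$
Now $\ell^2-1$ is a spherical harmonic of degree two, and $\|\ell^2-1\|^2=\frac{3n}{n+2}-1=\vartheta^2$.
\end{proof}

\begin{prop}\label{nearprop}
For every $d\geq3$,
$$\Delta\geq N(X,Y)\colonequals A_1Y+A_2X^2-A_3XY-A_4Y^2,$$
where
$$A_1=\frac{1+10h}3,\quad A_2=\frac{1+24h}5,\quad A_3=1+6h+\kappa,\quad A_4=\frac{(1+6h)^2}4+\frac{5\kappa^2\vartheta^2}{24\mu}.$$
\end{prop}

\begin{proof}
Note that $\kappa=\frac12(1+5h+2h^2)+\frac18(1+6h)^2$ and $\mu-4h=1$. Completing squares gives
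\begin{equation}\label{squares}
-\cQ_1(a,b)\le\|a\|^2+\kappa\|b\|^2,\qquad -\cQ_0(a,b)\le\mu a^2+\Big(\frac{(1+6h)^2}4+c\Big)b^2 .
\end{equation}
Also $|\E s_3|\le Y$ by \eqref{sdel}. Insert these bounds into \eqref{qdef} and use the orthogonality of the $\Pi_k$:
$$-\cQ(s)\le\E[s_0^2+\mu s_1^2]+\kappa\|\Pi_1s_2\|^2+\Big(\frac{(1+6h)^2}4+c\Big)Y^2 .$$
By Lemma \ref{merlem} and $\E X_w^2\geq X^2+p^2$, the first term is at most $2X-\frac\mu5(X^2+p^2)$. Lemma \ref{linlem} bounds the second term. Then Lemma \ref{redlem} and \eqref{d1} give
$$\Delta\geq A_1Y+A_2X^2-A_3XY-\frac{(1+6h)^2}4Y^2+\Big[\frac65\mu p^2-\kappa\vartheta Yp\Big].$$
The bracket is at least $-\frac{5\kappa^2\vartheta^2}{24\mu}Y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm}]
The hypothesis says that $U\le.002$. Let $\zeta\colonequals|\xi|r=\sqrt n\,|\langle x,e\rangle|$. Then $\int\zeta\,d\sigma=\gamma$, $\int\delta\zeta\,d\sigma=\gamma U$ and $\int\delta\zeta^3d\sigma=\gamma Y$. Moreover $\int\zeta^5d\sigma=\frac{8n^2\gamma}{(n+2)(n+4)}\le8\gamma$. Since $\delta\le2$, the Cauchy--Schwarz inequality gives $Y\le4\sqrt U$. Hence $X+Y\le1/5$.

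For $0<h\le1/2$ we have $5A_1-A_3=(1+160h-132h^2)/24>0$. Also $A_4\le A_3$, since $(1+6h)/4\le1$ and $\frac{5\kappa\vartheta^2}{24\mu}=\frac{5(5+22h)(1-h)}{96(1+4h)}\le1$. So $A_3X+A_4Y\le A_1$, and Proposition \ref{nearprop} gives $\Delta\geq A_2X^2$.
\end{proof}

\begin{lemma}\label{trilem}
Let $2\le n\le7$. If $U+Y\le.49$ and $X>0$, then $\Delta>0$.
\end{lemma}

\begin{proof}
For $0<t\le1$ and $Y\geq0$ we have $N(tX,tY)\geq t^2N(X,Y)$. It therefore suffices to show that $N>0$ on the segment $X=.49-(1+h)Y$, $X,Y\geq0$. On this segment $N\geq b_0-b_1Y+b_2Y^2$, with the following values. The column $A_4$ is rounded up.
$$\begin{array}{c|cccc|ccc}
n&A_1&A_2&A_3&A_4&b_0&b_1&b_2\\ \hline
2&2&13/5&8&4.556&.624&5.742&13.29\\
3&13/9&9/5&401/72&2.722&.432&3.637&7.90\\
4&7/6&7/5&143/32&1.967&.336&2.739&5.80\\
5&1&29/25&769/200&1.568&.278&2.249&4.71\\
6&8/9&1&31/9&1.327&.240&1.943&4.05\\
7&17/21&31/35&1241/392&1.165&.212&1.734&3.60
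\end{array}$$
In every row $b_1^2<4b_0b_2$.
\end{proof}

\section{Norm Bound Away from the Hemispheres}\label{secfar}

\begin{lemma}[Concentration near the equator]\label{domlem}
Let $\chi\colon[0,\infty)\to(0,\infty)$ be continuous and nondecreasing. Then, for $k=0,1,2$,
$$\int_0^\infty\frac{\pi_k^2\,r^{n+7}}{\chi}\,d\xi\le\int_0^\infty\frac{r^{n+7}}\chi\,d\xi .$$
\end{lemma}

\begin{proof}
Differentiation shows that $(1-\pi_k^2)r^{n+7}=\frac{d}{d\xi}\big[\xi\,q_k\,r^{n+5}\big]$, where
$$q_2=1,\qquad q_1=\frac{1+2h}{2(1+3h)}(1+\mu\xi^2),\qquad q_0=1-\frac{c_0}{1+2h}\xi^2+c_0\xi^4 .$$
Each $q_k$ is positive; for $q_0$, use $0<c_0\le2/5$. The function $\xi q_kr^{n+5}$ vanishes at $0$ and at $\infty$, and $1/\chi$ is nonincreasing. Now integrate by parts.
\end{proof}

For $0<\epsilon<1$, define
$$\Xi_n(\epsilon)\colonequals\int_0^{\sqrt n}\frac{(1-h\zeta^2)^{(n+4)/2}}{\max(\epsilon,\zeta)}\,d\zeta .$$

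\begin{prop}\label{farprop}
We have $\Delta\geq D-\cC(s)$, and for all $0<\epsilon<1$,
\begin{equation}\label{bessel}
\cC(s)\le\Xi_n(\epsilon)\Big(U+\frac{\epsilon^2}2\Big).
\end{equation}
If $n\le7$, then also $\cC(s)<1.24$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{redlem} and $\cL\geq0$.

Let $\zeta=|\xi|r$ and $\chi=\max(\epsilon,\zeta)$. For $\xi>0$ we have $d\zeta=r^3d\xi$ and $r^2=1-h\zeta^2$, so $\int_0^\infty r^{n+7}\chi^{-1}d\xi=\Xi_n(\epsilon)$. Let $\Pi_k$ act on $s(\xi,\cdot)$ for each $\xi$. Since $\omega^2=r^{n+7}r^{n+1}$, the Cauchy--Schwarz inequality and Lemma \ref{domlem} give
$$\Big\|\frac12\int_\R(\Pi_ks)\,\pi_k\,\omega\,d\xi\Big\|^2\le\Xi_n(\epsilon)\cdot\frac12\int_\R\|\Pi_ks(\xi,\cdot)\|^2\chi\,r^{n+1}d\xi,\qquad 0\le k\le3.$$
Sum over $k$. By \eqref{sdel}, $s^2\chi\le\delta\zeta+(\epsilon-\zeta)_+$. The term $\delta\zeta$ integrates to $U$. The other term integrates to at most $\epsilon^2/2$, since $r^{n+1}d\xi=r^{n-2}d\zeta$ and $n\geq2$. This proves \eqref{bessel}.

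Finally, $\cC(s)\le\alpha\beta_*/W$ by Lemma \ref{declem}. For $n=2,\ldots,7$ we have $\alpha\beta_*\le33/40$, and $W$ takes the values $\frac34,\frac{64}{9\pi^2},\frac{45}{64},\frac{512}{75\pi^2},\frac{175}{256},\frac{8192}{1225\pi^2}$, which all exceed $2/3$.
\end{proof}

\begin{lemma}\label{xilem}
$\Xi_n(\epsilon)$ is nondecreasing in $n$, and
$$\Xi_7(.45)<1.613,\qquad\Xi_7(.5)<1.514,\qquad\Xi_3(.5)<1.31 .$$
\end{lemma}

\begin{proof}
Monotonicity holds since $(1-h\zeta^2)_+^{2+1/(2h)}$ is nonincreasing in $h$. Let $F(\zeta)\colonequals1-(1-h\zeta^2)^{(n+4)/2}$. Then
$$\Xi_n(\epsilon)=1+\log\frac{\sqrt n}\epsilon-\int_0^{\sqrt n}\frac{F(\zeta)}\zeta d\zeta+\int_0^\epsilon F(\zeta)\Big(\frac1\zeta-\frac1\epsilon\Big)d\zeta .$$
Since $F(\zeta)\le\mu\zeta^2/2$, the last integral is at most $\mu\epsilon^2/12$. The first integral is half the harmonic number of order $(n+4)/2$. For odd $n$ it equals $1+\frac13+\frac15+\cdots+\frac1{n+4}-\log2$. Hence
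$$\Xi_7(\epsilon)\le.7879+\log(1/\epsilon)+\tfrac{11}{84}\epsilon^2,\qquad
\Xi_3(\epsilon)\le.5663+\log(1/\epsilon)+\tfrac{7}{36}\epsilon^2,$$
and the three bounds follow.
\end{proof}

\section{Proof of Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $2\le n\le7$, so that $1/7\le h\le1/2$. We first show that $\Delta>0$ whenever $X>0$.

\textbf{Case 1.} Suppose $U+Y\le.49$. Then Lemma \ref{trilem} applies.

\textbf{Case 2.} Suppose $U\geq.3$. By \eqref{d3} and the definition of $T$,
$$D\geq\alpha(2U-U^2)-\frac{1+4h}{6(1+2h)(1+3h)}.$$
Since $U\le1$, the right side increases with $h$. Taking $h=1/7$,
$$D\geq\phi(U)\colonequals\tfrac{38}{27}-\tfrac{31}{20}(1-U)^2 .$$
We have $\phi(.3)>.647$ and $\phi(.7)>1.267$, while $1.514(U+\frac18)$ is less than $.644$ at $U=.3$ and less than $1.25$ at $U=.7$. By concavity, $\phi(U)>1.514(U+\frac18)$ on $[.3,.7]$. On $[.7,1]$ we have $\phi(U)>1.24$. So $D>\cC(s)$ and $\Delta>0$, by Proposition \ref{farprop} and Lemma \ref{xilem}.

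\textbf{Case 3.} Suppose $U\le.3$ and $U+Y\geq.49$. Differentiate \eqref{d2} in $h$, with $U$ and $Y$ fixed:
\begin{align*}
\frac{\partial D}{\partial h}&=4U^2+\frac43Y-(6+16h)UY+\frac{9+52h+72h^2}6Y^2\\
&\geq\big(2U-(1+3h)Y\big)^2+\Big(\frac43-(2+4h)U\Big)Y\geq0 .
\end{align*}
So $D$ is at least its value at $h=1/7$, which is
$$2U+\tfrac47U^2+\tfrac{11}{21}Y-\tfrac{99}{49}UY+\tfrac{165}{343}Y^2 .$$
By \eqref{d3}, this expression increases with $Y$ when $U\le.3$ and $Y\geq.19$. We may therefore replace $Y$ by $.49-U$. Then Proposition \ref{farprop} with $\epsilon=.45$ and Lemma \ref{xilem} give
$$\Delta\geq D-1.613\,(U+.10125)\geq.2088-1.5983\,U+3.0728\,U^2 .$$
The last quadratic has negative discriminant, so $\Delta>0$.

\textbf{Combining the cases.} We have shown that $\langle f,R_{\beta_*}g\rangle<\langle H,R_{\beta_*}H\rangle$ unless $f=g$ is a hemisphere. The same is true for $R_0=P_1$, since $\|P_1u\|_2\le\sqrt W$ for $|u|\le1$, with equality only for hemispheres. For $0\le\beta\le\beta_*$, the operator $R_\beta$ is a convex combination of $R_0$ and $R_{\beta_*}$. The theorem now follows from \eqref{hemi} and \eqref{klb}.
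\end{proof}

\section{Beyond the Threshold in Dimension Four}\label{secfour}

\begin{proof}[Proof of Theorem \ref{fourthm}]
Here $h=1/3$, $\alpha=19/12$, $T=22/15$ and $W=64/(9\pi^2)$. Define
$$\cQ'\colonequals\cQ-\tfrac1{20}\cL,\qquad\alpha'\colonequals\alpha-\tfrac1{20}=\tfrac{23}{15},\qquad T'\colonequals T-\tfrac1{20}=\tfrac{17}{12},\qquad\beta'\colonequals\alpha\beta_*/\alpha' .$$
By Lemma \ref{declem}, $\langle f,R_{\beta'}g\rangle=\frac W{\alpha'}(T'-\Delta')$, where $\Delta'\colonequals T'-\cQ'(m)+\cQ'(s)$. We claim that $\Delta'\geq-1/720$. Given the claim, \eqref{klb} yields
$$K_G(4)\geq\frac{\alpha'}{W\,(T'+1/720)}=\frac{621\pi^2}{4084}.$$

The proof of Lemma \ref{redlem} gives $\Delta'\geq D'+\mu p^2+\cQ'(s)$, where $D'\colonequals D-\frac1{20}(2U-U^2)$. In particular, $\Delta'\geq D'-\cC(s)$.

\textbf{Case 1.} Suppose $U\le.2$ and $Y\le.25$. The parts of $\cQ'$ of equatorial degree one and zero satisfy the following versions of \eqref{squares}:
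\begin{align*}
-\cQ_1'(a,b)&=-\tfrac{19}{20}\|a\|^2-\tfrac{89}{30}\E[ab]+\tfrac{29}{20}\|b\|^2\le\|a\|^2+2.58\|b\|^2,\\
-\cQ_0'(a,b)&=\big(\mu-\tfrac{19}{20}\big)a^2-\tfrac{89}{30}ab+\big(c+\tfrac1{180}\big)b^2\le\mu a^2+(2.322+c)b^2 .
\end{align*}
Repeat the proof of Proposition \ref{nearprop} with these bounds, using $D'\geq D-U/10$ and $\frac{5(2.58)^2\vartheta^2}{24\mu}<.476$. We get
$$\Delta'\geq\big(1.8X^2-.1X\big)+Y\big(1.41-5.58X-2.8Y\big).$$
The first term is at least $-1/720$. The second is nonnegative, since $5.58X+2.8Y=5.58U+.94Y<1.41$.

\textbf{Case 2.} Suppose $U\geq.2$. By \eqref{d3}, $D'\geq T'-\alpha'(1-U)^2$. This concave function exceeds $1.31(U+\frac18)$ at $U=.2$ and at $U=.7$, and it exceeds $1.24$ on $[.7,1]$. So $\Delta'>0$, by Proposition \ref{farprop} and Lemma \ref{xilem}.

\textbf{Case 3.} Suppose $U\le.2$ and $Y\geq.25$. By \eqref{d3}, $D'$ increases with $Y$ on this region. Setting $Y=.25$ in \eqref{d2} gives
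$$D'\geq.275+.927\,U>1.31\big(U+\tfrac18\big)\geq\cC(s).$$
So $\Delta'>0$, which completes the proof of the claim.
\end{proof}

\end{document}
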